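\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{definition}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\bbc}{\mathbb C}
\newcommand{\bbz}{\mathbb Z}
\newcommand{\bbn}{\mathbb N}
\newcommand{\bbl}{\mathbb L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\fdim}{fdim}
\DeclareMathOperator{\End}{End}

\begin{document}
\title[The Burchnall--Chaundy alternative]
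{The Burchnall--Chaundy Alternative and the Classification of Commuting Fractional Differential Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the maximal commutative algebras of fractional differential operators over any differential field of characteristic $0$, with no assumption on orders or ranks. This removes the restrictions in the theorems of Casper, Horozov, Iliev and Yakimov.
(1) Two commuting fractional differential operators are simultaneously conjugate to functions, or else satisfy a polynomial equation with constant coefficients, whose bidegree we bound optimally.
(2) In $n$ variables, every maximal commutative algebra has a conjugate of transcendence degree at most $n$ over the functions in it.
(3) Algebras of operators of order $0$ are described by Sato's Grassmannian and one arbitrary function.
(4) In one variable, the maximal algebras not conjugate to the field of functions correspond to irreducible differential modules on curves with a single pole, which is allowed to move.
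\end{abstract}

\maketitle

\section{Introduction}
\subsection{Commutative algebras of fractional differential operators}
Commuting ordinary differential operators lie on an algebraic curve \cite{BC}. The algebras which they form are classified by vector bundles on that curve \cite{Kr1,Kr2,Dr,Mu}, and also by planes in Sato's Grassmannian \cite{Sato}. Casper, Horozov, Iliev and Yakimov \cite{CHIY} carried part of this theory over to quotients of differential operators, called \emph{fractional differential operators}. For coefficients in $\bbc[[x]]$, they obtained three results:
\begin{enumerate}
\item[(R1)] Two commuting operators are algebraically dependent, provided that one of them is monic of \emph{nonzero order}.
\item[(R2)] The maximal commutative algebras containing a normalized operator of \emph{nonzero order} are given by the spectral fields $K_W$ of planes $W$ in Sato's Grassmannian.
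\item[(R3)] Those algebras in (R2) which have \emph{rank one} come from an algebro-geometric construction.
\end{enumerate}
Some restriction in (R1) is needed, because functions commute with each other and need not be algebraically dependent. The higher rank case of (R3) is left open in \cite{CHIY}. Algebras consisting of operators of order $0$ are outside the scope of all three results.

We show that, up to conjugation, functions are the only obstruction to (R1). We then classify all maximal commutative algebras, of every order and rank.

\medskip
\noindent
{\bf Setting:} Let $F$ be any field of characteristic $0$ with a derivation $\delta$, and let $k$ be its field of constants. We call the elements of $F$ \emph{functions}. Let $\cD=F[\partial]$ be the ring of differential operators and $\cQ=F(\partial)$ its skew field of fractions. \emph{Conjugation} means conjugation by a nonzero element of $\cQ$. The \emph{height} of $P\in\cQ$ is
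\[
h(P)=\min\{\max(\ord A,\ord B): P=A^{-1}B,\ A,B\in\cD\}.
\]
The height of a nonzero differential operator is its order.

\subsection{The Burchnall--Chaundy alternative}
Our first result removes the hypotheses of (R1) and gives the optimal degrees.
\medskip

\noindent
{\bf Theorem A.}
{\em Let $P\in\cQ\setminus k$. If $P$ is conjugate to a function, then its centralizer in $\cQ$ is conjugate to $F$. Otherwise its centralizer is a field extension of $k(P)$ of degree at most $h(P)$.

Consequently, commuting operators $P,Q\in\cQ\setminus k$ are simultaneously conjugate to functions, or satisfy $f(P,Q)=0$ for a nonzero $f\in k[z,w]$ with
\[
\deg_z f\le h(Q),\qquad \deg_w f\le h(P).
\]
Both bounds are attained for every pair of positive heights.}
\medskip

For the centralizer of a differential operator inside $\cD$, the corresponding bound is classical \cite{Am}. Centralizers of fractional operators were already studied by Goodearl \cite{Go}. We claim no novelty for their commutativity, or for algebraic dependence in nonzero order. (We could not consult the text of \cite{Go}, which may overlap further with the case $\ord P\ne0$.)

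The alternative extends to several variables. Let $F$ carry commuting derivations $\delta_1,\dots,\delta_n$, and let $F(\partial_1,\dots,\partial_n)$ be the skew field of fractions of the ring of partial differential operators. The \emph{functional dimension} $\fdim F_0$ of a subfield $F_0\subseteq F$ is the dimension of the $F$-span of the gradients $(\delta_1a,\dots,\delta_na)$, $a\in F_0$.
\medskip

\noindent
{\bf Theorem B.}
{\em Every maximal commutative subalgebra of $F(\partial_1,\dots,\partial_n)$ is conjugate to a field $K$ such that
\[
\trdeg\big(K/(K\cap F)\big)+\fdim(K\cap F)\le n .
\]
In particular, after a simultaneous conjugation, any $n+1$ commuting fractional operators are algebraically dependent over a field of functions commuting with them.}
\medskip

If $F$ is the function field of an $n$-dimensional variety and the $\delta_i$ are coordinate derivations, the left side is $\trdeg(K/k)$. In that case Theorem B reduces to the sharp bound of Resco \cite{Re} for the Weyl skew fields and of Bavula \cite{Ba} for varieties. Those results do not apply to analytic or formal coefficients, where $F$ itself has infinite transcendence degree.

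\subsection{Operators of order zero in Sato's theory}
Let $F=\bbc((x))$; Sato's theory is recalled in Sect.~\ref{2.3}. Call an operator of order $0$ \emph{normalized} if it has the form $x+\sum_{j\ge1}a_j\partial^{-j}$ with $a_j\in\bbc[[x]]$. Near a generic point, any analytic operator of order $0$ with nonconstant leading coefficient takes this form after subtracting a constant and changing the variable.

For $a\in\bbc[[x]]$ put $P_a=x+a\partial^{-1}$. For a plane $W=\bbl_+\cdot U$ in the big cell $\Gr_+(0)$, let $K_{W,a}$ be the field of fractions of
\[
O_{W,a}=\{f\in\bbc[[t]]:\dim (W+W\cdot f(P_a))/W<\infty\},
\]
and put $\mathscr K_{W,a}=\{Uf(P_a)U^{-1}:f\in K_{W,a}\}$.
\medskip

\noindent
{\bf Theorem C.}
{\em If $K_{W,a}\neq\bbc$, then $\mathscr K_{W,a}$ is a maximal commutative subalgebra of $\cQ$. Every maximal commutative subalgebra containing a normalized operator of order $0$ has this form. If $a(0)\notin\bbz$, there is a permutation $T_a$ of $\Gr_+(0)$ such that $K_{T_aW,a}=K_W$, where $t=z^{-1}$.}

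\subsection{A Krichever type correspondence in all orders and ranks}
Let $F$ be arbitrary again. Let $X$ be a smooth projective geometrically connected curve over $k$. Extend $\delta$ to the function field $F(X)$ of $X_F$ so that it vanishes on $k(X)$. A \emph{differential module on $X$} is an $F(X)[\partial]$-module $N$ of finite dimension over $F(X)$. A \emph{lattice} in $N$ is a vector bundle $\cE$ on $X_F$ with generic fiber $N$. Then $\cE^+=\cE+\partial\cE$ is also a lattice, and we define the \emph{conductor}
\[
c(N)=\min_{\cE}\,(\deg\cE^+-\deg\cE).
\]
Thus $c(N)=1$ means that the poles of $\partial$ cannot all be removed, but can be reduced to one simple pole $\gamma\in X(F)$ with residue of rank one.

A $k$-embedding of a field in the matrix ring $M_q(\cQ)$ is \emph{irreducible} if its image, acting on row vectors, preserves no proper nonzero left $\cQ$-subspace of $\cQ^q$. For $q=1$ this always holds.
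\medskip

\noindent
{\bf Theorem D.}
{\em {\rm(1)} For $q\ge1$, the $GL_q(\cQ)$-conjugacy classes of irreducible embeddings $\iota:k(X)\to M_q(\cQ)$ which cannot be conjugated into $M_q(F)$ are in bijection with the isomorphism classes of irreducible differential modules $N$ on $X$ with $c(N)=q$.

Now let $q=1$, let $r=\dim_{F(X)}N$, and let $\gamma$ be the pole of $N$.

{\rm(2)} The image of $\iota$ is maximal commutative if and only if $\End N=k(X)$.

{\rm(3)} We have $h(\iota(f))\ge r\deg f$ for all nonconstant $f\in k(X)$. After a single conjugation of $\iota$, equality holds for all $f$.

{\rm(4)} If $f$ is regular at $\gamma$, then $\iota(f)-f(\gamma)$ has negative order. The image of $\iota$ contains a nonzero operator of nonzero order if and only if $\gamma\in X(k)$.}
\medskip

By Theorems A and D, the conjugacy classes of maximal commutative subalgebras of $\cQ$, other than that of $F$, correspond bijectively to the isomorphism classes of pairs $(X,N)$ with $N$ irreducible, $c(N)=1$ and $\End N=k(X)$. We call $r$ the \emph{rank} of the algebra. This is a correspondence of the kind given by Drinfeld \cite{Dr} and Mumford \cite{Mu} for differential operators; like theirs, it does not give closed formulas in higher rank. In their setting, and in (R2) and (R3), the pole is a fixed point of the curve. Moving poles also occur in abundance:
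\medskip

\noindent
{\bf Corollary E.}
{\em Let $F=\bbc((x))$. For every smooth projective connected curve $X$ and every $r\ge1$, there is a maximal commutative subalgebra of $\cQ$ of rank $r$, isomorphic to $\bbc(X)$, whose nonzero elements all have order $0$.}
\medskip

Since conjugation preserves order, these algebras are not conjugate to fields of fractions of commuting differential operators. So \cite[Corollary D]{CHIY} does not extend to order $0$, even in rank one.

\section{Fractional differential operators and Sato's Grassmannian}
\subsection{Orders and heights}
We embed $\cQ$ in the skew field $F((\partial^{-1}))$ of pseudodifferential operators. The following argument goes back to Schur \cite{Schur}; see also \cite{Go}.

\begin{lem}\label{schur}
Every $P\in F((\partial^{-1}))\setminus k$ is transcendental over $k$, and its centralizer is a field. If $P$ has order $0$ and nonconstant leading coefficient, then all nonzero elements of this field have order $0$.
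\end{lem}
\begin{proof}
Subtracting a constant, we may assume that $P=a\partial^m+\cdots$, where $m\neq0$ or $a\notin k$. Since $k$ is algebraically closed in $F$, comparing leading terms shows that $P$ is transcendental. If $Q=b\partial^l+\cdots$ commutes with $P$, then $ma\,\delta b=lb\,\delta a$.

If $m=0$, this forces $l=0$, so taking leading coefficients embeds the centralizer in $F$. If $m\ne0$, then $l$ determines $b$ up to a constant factor. Let $T$ be an element of the centralizer of least positive order. Repeated subtraction of leading terms expands $Q$ as a Laurent series in $T^{-1}$ over $k$, and such series commute.
\end{proof}

Given nonzero $A,B\in\cD$, a dimension count yields nonzero $A_1,B_1\in\cD$ with $A_1B=B_1A$, $\ord A_1\le\ord A$ and $\ord B_1\le\ord B$. Thus $BA^{-1}=A_1^{-1}B_1$, which gives $h(PQ)\le h(P)+h(Q)$. Since $h(G^{-1})=h(G)$,
\begin{equation}\label{height}
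|h(GPG^{-1})-h(P)|\le 2h(G).
\end{equation}

\subsection{Modules}
In any number of variables, $\cD$ is a Noetherian domain. For a left $\cD$-module $M$ put $\rk_\cD M=\dim_\cQ\cQ\otimes_\cD M$. This is additive in exact sequences. In particular, any two nonzero $\cD$-submodules of $\cQ$ have nonzero intersection.

We need a form of Kashiwara's lemma, cf.\ \cite[Sect.~1.6]{HTT}.

\begin{lem}\label{kash}
Let $R$ be a commutative $\mathbb Q$-algebra with commuting derivations $\delta_1,\dots,\delta_s$. Let $\fm$ be an ideal containing elements $t_1,\dots,t_s$ such that $(\delta_it_j)$ is the identity matrix modulo $\fm$. Let $V$ be an $R[\partial_1,\dots,\partial_s]$-module and $V^0=\{v\in V:\fm v=0\}$. If $\sum_{\alpha\in\bbn^s}\partial^\alpha v_\alpha=0$ with $v_\alpha\in V^0$, then all $v_\alpha$ vanish.
\end{lem}
\begin{proof}
By the Leibniz rule, for $v\in V^0$,
\[
t_j\partial^\alpha v\in-\alpha_j\partial^{\alpha-e_j}v+\sum_{|\beta|\le|\alpha|-2}\partial^\beta V^0 .
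\]
Take a nontrivial relation of least degree, and $\alpha$ of that degree with $v_\alpha\ne0$. Some $\alpha_j$ is positive. Applying $t_j$ gives a nontrivial relation of smaller degree.
\end{proof}

\subsection{Sato's Grassmannian}\label{2.3}
Pseudodifferential operators with coefficients in $\bbc[[x]]$ act on the right on $\bbl=\bbc((z^{-1}))$, with $\partial$ acting as $z$ and $x$ as $d/dz$. Put $\bbl_+=\bbc[z]$ and $\bbl_-=z^{-1}\bbc[[z^{-1}]]$. The Grassmannian $\Gr$ consists of the subspaces $W$ for which $W\to\bbl/\bbl_-$ has finite dimensional kernel and cokernel. The big cell $\Gr_+(0)$ consists of the complements to $\bbl_-$. By Sato's theorem \cite{Sato}, these are exactly the planes $\bbl_+\cdot U$ with $U=1+\sum_{j\ge1}u_j(x)\partial^{-j}$, and $U$ is determined by the plane.

The spectral field of $W\in\Gr$ is $K_W=\{f\in\bbl:\dim(W+fW)/W<\infty\}$. By \cite[Propositions 4.2 and 4.3]{CHIY}, it is a field, and it is the field of fractions of $A_W=\{f:fW\subseteq W\}$ whenever $A_W\ne\bbc$.

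\section{Extending Burchnall--Chaundy to all fractional operators}
\subsection{One variable}\label{3.1}
Let $K$ be a field extension of $k$ and $\iota:K\to M_q(\cQ)$ a $k$-embedding. The space $V=\cQ^q$ of row vectors is a left $\cQ\otimes_kK$-module by
\[
(A\otimes f)\cdot v=Av\,\iota(f).
\]
Fix $z\in K$ transcendental over $k$. Then $V$ is a module over $F[z][\partial]$, where $\delta z=0$. The two cases of Theorem A are distinguished by its torsion.

\begin{lem}\label{torsion}
An irreducible $\iota$ can be conjugated into $M_q(F)$ if and only if $V$ has nonzero $F[z]$-torsion.
\end{lem}
\begin{proof}
If $\iota(K)\subseteq M_q(F)$, then $F^q$ is a torsion submodule. Conversely, let $\pi\in F[z]$ be a monic irreducible polynomial with nonzero kernel $V^0\subseteq V$. Nonzero elements of $k[z]$ act invertibly, so $\delta\pi\ne0$. Having smaller degree than $\pi$, the polynomial $\delta\pi$ has an inverse $u$ modulo $\pi$.

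Lemma \ref{kash}, with $t_1=u\pi$, shows that $\cD\otimes_FV^0\to V$ is injective. So an $F$-basis of $V^0$ is linearly independent over $\cD$, hence over $\cQ$. As $V^0$ is stable under $K$, it spans $V$ over $\cQ$. In this basis $K$ acts by matrices over $F$.
\end{proof}

\begin{prop}\label{socle}
Suppose that $P\in\cQ$ is not conjugate to a function. Let $K$ be its centralizer, and let $z$ act on $\cQ$ by right multiplication by $P$. Then the $F(z)[\partial]$-module $\widehat V=F(z)\otimes_{F[z]}\cQ$ has a smallest nonzero submodule $N_P$. It is stable under $K$, and
\[
[K:k(P)]\le\dim_{F(z)}N_P\le h(P).
\]
\end{prop}
\begin{proof}
By Lemmas \ref{schur} and \ref{torsion}, $K$ is a field and $\cQ$ embeds in $\widehat V$. Every nonzero submodule of $\widehat V$ meets $\cQ$ in a nonzero $\cD$-submodule. Hence any two of them have nonzero intersection.

Write $P=A^{-1}B$ with $\ord A,\ord B\le h(P)$. The nonzero operator $zA-B$ kills $1$, so $1$ generates a submodule of dimension at most $h(P)$. Any simple submodule $N_P$ of it is the smallest nonzero submodule of $\widehat V$. The nonzero elements of $K$ act by automorphisms, so they preserve $N_P$.

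The map $F(z)\otimes_{k(z)}K\to\End_{F(z)}N_P$ is injective. Indeed, take a shortest relation $\sum u_if_i=0$ on $N_P$, where $u_i\in F(z)$, $u_1=1$, and the $f_i\in K$ are independent over $k(z)$. Its commutator with $\partial$ is shorter, so all $\delta u_i$ vanish and $u_i\in k(z)$. Then a nonzero element of $K$ kills $N_P$, which is absurd.

Thus $[K:k(z)]$ is finite. The ring $F\otimes_kK$ is a domain, because $k$ is algebraically closed in $F$. Its localization $F(z)\otimes_{k(z)}K$ is therefore a field of degree $[K:k(z)]$ over $F(z)$, and $N_P$ is a nonzero vector space over it.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemma \ref{schur}, the centralizer of a nonconstant function is $F$. Together with Proposition \ref{socle}, this proves the first part. Suppose that $P$ and $Q$ commute and are not simultaneously conjugate to functions. Then neither of them is conjugate to a function. So they are algebraically dependent, and their irreducible relation has $\deg_wf=[k(P,Q):k(P)]\le h(P)$ and likewise $\deg_zf\le h(Q)$. For sharpness, see Sect.~\ref{6.1}.
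\end{proof}

\subsection{Several variables}\label{3.2}
In this subsection $\cD=F[\partial_1,\dots,\partial_n]$, $n\ge1$, and $\cQ$ is its skew field of fractions. Let $P_1,\dots,P_m\in\cQ$ commute. Put $R=F[z_1,\dots,z_m]$, with $\delta_iz_j=0$, and let $z_j$ act on $\cQ$ by right multiplication by $P_j$. This makes $\cQ$ a module over $R[\partial]=R[\partial_1,\dots,\partial_n]$. Until the proof of Theorem B we assume:
\begin{quote}
$(*)$ The annihilator $\fp\subset R$ of $1$ is maximal among the annihilators of nonzero elements of $\cQ$.
\end{quote}
Then $\fp$ is prime. Let $\fm=\fp R_\fp$ and $E=R_\fp/\fm$. Let $y_j\in E$ be the class of $z_j$, and put $d=\trdeg(E/F)$.

Let $\cG$ be the Lie algebra of derivations of $E$ whose restriction to $F$ lies in $\sum E\delta_i$. Define
\[
\cT=\{\theta\in\cG:\theta y_1=\dots=\theta y_m=0\},\quad
L=\{a\in E:\cT a=0\},\quad F_0=F\cap L .
\]
We will show that $F_0$ is the required field of functions.

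The gradients of the elements of $\fm$, taken modulo $\fm$, form a subspace of $E^n$. Let $s$ be its dimension. After renumbering the $\delta_i$, there are $t_1,\dots,t_s\in\fm$ such that $(\delta_it_j)_{i,j\le s}$ is the identity modulo $\fm$. Put
\[
\eta_j=\partial_j-\sum_{i\le s}(\delta_jt_i)\,\partial_i\in R_\fp[\partial],\qquad j>s .
\]
Since the gradients of the $t_i$ span this subspace, $[\eta_j,\fm]\subseteq\fm$. So $\eta_j$ induces a derivation of $E$, which lies in $\cT$. Modulo the $E$-span of these derivations, every element of $\cG$ restricts on $F$ to an element of $\sum_{i\le s}E\delta_i$. Therefore
\begin{equation}\label{e}
e:=\dim_E\cG/\cT\le d+s .
\end{equation}

The map $\cQ\to\cQ_\fp=R_\fp\otimes_R\cQ$ is injective. Indeed, its kernel is a $\cD$-submodule. If nonzero, it meets $\cD$, whose elements are killed by powers of $\fp$. It then contains a nonzero element killed both by $\fp$ and by an element outside $\fp$, contrary to $(*)$.

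Let $M^0\subseteq\cQ_\fp$ be the $E$-space of elements killed by $\fm$. It is preserved by the ring $\mathcal U$ generated by $R_\fp$ and the $\eta_j$. Induction on the order gives $R_\fp[\partial]=\sum_{\alpha\in\bbn^s}\partial^\alpha\,\mathcal U$. By Lemma \ref{kash},
\begin{equation}\label{M}
M:=R_\fp[\partial]M^0=\bigoplus_{\alpha\in\bbn^s}\partial^\alpha M^0 ,
\end{equation}
and each $\partial^\alpha$, $\alpha\in\bbn^s$, is injective on $M^0$. Note that $\cD\subseteq M$.

\begin{lem}\label{commute}
If $Q\in\cQ$ commutes with $P_1,\dots,P_m$, then it commutes with $F_0$.
\end{lem}
\begin{proof}
Right multiplication by $Q$ is $R$-linear, so $Q\in M^0$. Choose $A,B\in\cD$ with $A\neq0$ and $AQ=B$. Write $A=\sum\partial^\alpha u_\alpha$ and $B=\sum\partial^\alpha u'_\alpha$ with $u_\alpha,u'_\alpha\in\mathcal U$. By \eqref{M}, $u_\alpha\cdot Q=u'_\alpha\cdot1$ for all $\alpha$.

For $a\in F_0$ we have $[\eta_j,a]\in\fm$, so $a$ commutes with the action of $\mathcal U$ on $M^0$. Hence $u_\alpha\cdot(aQ)=u'_\alpha\cdot a$. This gives $AaQ=Ba=AQa$.
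\end{proof}

The next proof uses an isoperimetric inequality, an idea taken from Zhang's lower transcendence degree \cite{Zh}.

\begin{lem}\label{iso}
We have $d+s\le n$.
\end{lem}
\begin{proof}
Put $b=d+s$; we may assume $b\ge2$. Renumber so that $y_1,\dots,y_d$ are algebraically independent over $F$, and let $S=F[z_1,\dots,z_d][\partial_1,\dots,\partial_s]$. Filtering \eqref{M} by $|\alpha|$ gives a free graded module over $E[\xi_1,\dots,\xi_s]$. This ring contains the graded ring of $S$, so $M$ is torsion free over $S$.

Choose a nonzero $A\in\cD$ with all $AP_j\in\cD$. Let $\cD_\nu$ be the space of operators of order at most $\nu$, and consider the left $F$-spaces
\[
H=\cD_\nu A,\qquad H^+=H+\sum_{j\le d}z_jH+\sum_{i\le s}\partial_iH .
\]
Then $\dim H=\binom{\nu+n}{n}$, and $H^+\subseteq\cD_{\nu+c}$ with $c$ independent of $\nu$. Hence $\dim H^+/H=O(\nu^{n-1})$.

The finitely generated torsion free module $SH$ embeds in a free $S$-module: take coordinates over the skew field of fractions of $S$ and clear denominators on the right. Order the monomials of the free module by degree, then lexicographically, then by coordinate. The leading monomials of elements of $H$ form finite sets $\Sigma_l\subset\bbn^b$, one for each coordinate, with $\sum|\Sigma_l|=\dim H$.

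By the Loomis--Whitney inequality \cite{LW}, $|\Sigma_l|^{b-1}$ is at most the product of the sizes of the projections of $\Sigma_l$ to the $b$ coordinate hyperplanes. So at least $|\Sigma_l|^{1-1/b}$ lines in some coordinate direction meet $\Sigma_l$. On each of them, the point following the last point of $\Sigma_l$ is a leading monomial for $H^+$ but not for $H$. Thus
\[
\dim H^+/H\ge\sum_l|\Sigma_l|^{1-1/b}\ge(\dim H)^{1-1/b}.
\]
Letting $\nu\to\infty$ gives $n(1-1/b)\le n-1$, that is, $b\le n$.
\end{proof}

\begin{lem}\label{closed}
The field $F$ is algebraically closed in $E$.
\end{lem}
\begin{proof}
Its algebraic closure $F_1$ in $E$ is finite over $F$. Every element of $M$ is killed by a power of $\fm$, so the completion of $R_\fp$ acts on $M$, compatibly with the $\partial_i$. By Hensel's lemma $F_1$ lifts to a subfield of the completion containing $F$. This subfield is stable under the $\delta_i$, as one sees by differentiating minimal polynomials. So the domain $\cD'=F_1[\partial_1,\dots,\partial_n]=\cD F_1$ acts on $M$.

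Choose $u\in R\setminus\fp$ such that $uF_1\subseteq R/\fp$ inside $E$, and put $v=u\cdot1\neq0$. Then $F_1v\subseteq\cQ$, so $\cD'v\subseteq\cQ$ and $\rk_\cD\cD'v=1$. A nonzero left ideal of $\cD'$ contains a copy of $\cD'$, so the quotient by it has rank $0$ over $\cD$. Hence $\cD'v\cong\cD'$ and $[F_1:F]=\rk_\cD\cD'=1$.
\end{proof}

For a field $B$ write $\Omega_B=\Omega_{B/\mathbb Q}$. If $B\subseteq E$, then $E\otimes_B\Omega_B$ embeds in $\Omega_E$, with image $E\Omega_B$. The following lemma is an algebraic version of Campana's chain argument \cite{Ca}.

\begin{lem}\label{descent}
Let $F$ and $L$ be subfields which are algebraically closed in a field $E$ of characteristic $0$. Suppose that a subspace $\cN\subseteq\Omega_E$ is spanned by elements of $\Omega_F$, and also by elements of $\Omega_L$. If $\cN$ has finite codimension $c$ in $E\Omega_L$, then $\trdeg(L/(F\cap L))\le c$.
\end{lem}
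\begin{proof}
Let $\mathbb U$ be an algebraically closed field of infinite transcendence degree over $E$. The group $\Gamma$ generated by $\operatorname{Aut}(\mathbb U/F)$ and $\operatorname{Aut}(\mathbb U/L)$ preserves $\mathbb U\cN\subseteq\Omega_{\mathbb U}$. Let $w$ be a finite tuple in $L$. For $\sigma\in\Gamma$, the differentials of the entries of $\sigma w$ span a space of dimension at most $c$ modulo $\mathbb U\cN$. So $\sigma w$ has transcendence degree at most $c$ over each of $F$ and $L$.

Put $B_j=L$ for even $j$ and $B_j=F$ for odd $j$. We construct $w_j\in\Gamma w$ whose locus $Y_j$ over $B_j$ is absolutely irreducible. Start with $w_0=w$, and let $w_{j+1}$ be a generic point of $Y_j$ over $E$. It is conjugate to $w_j$ under $\operatorname{Aut}(\mathbb U/B_j)$. The extensions $E(w_{j+1})/E$ and $E/B_{j+1}$ are regular, so $Y_{j+1}$ is absolutely irreducible. It contains the locus of $w_{j+1}$ over $E$, which is $Y_j$.

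Since $\dim Y_j\le c$, we have $Y_j=Y_{j+1}$ for some $j$. The smallest field of definition of this variety lies in $F\cap L$. As it contains $w$, the transcendence degree of $w$ over $F\cap L$ is at most $c$.
\end{proof}

\begin{prop}\label{finite}
Under $(*)$, $\trdeg\big(F_0(P_1,\dots,P_m)/F_0\big)+\fdim F_0\le n$.
\end{prop}
\begin{proof}
By Lemma \ref{commute}, $F_0[P_1,\dots,P_m]$ is commutative. By the definition of $\fp$ it is isomorphic to $F_0[y_1,\dots,y_m]\subseteq L$. In view of \eqref{e} and Lemma \ref{iso}, it suffices to prove $\trdeg(L/F_0)\le e-\fdim F_0$.

Choose $f_1,\dots,f_e$ among the $y_j$, and $\theta_1,\dots,\theta_e\in\cG$, so that $(\theta_if_j)$ is the identity matrix. Then $\cG=\cT\oplus\bigoplus E\theta_i$, and $\cT$ consists of the elements of $\cG$ killing all $f_j$. Hence $[\cT,\theta_i]\subseteq\cT$, so $\theta_iL\subseteq L$. The space
\[
\cN_0=\{\omega\in E\Omega_L:\omega(\cG)=0\}
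\]
has codimension $e$ in $E\Omega_L$. It is spanned by the forms $da-\sum(\theta_ia)\,df_i$ with $a\in L$, and these lie in $\Omega_L$.

If $\theta\in\cG$ preserves $L$, the Lie derivative $\mathscr L_\theta$ preserves $\cN_0$, because $\cG$ is a Lie algebra. For $\omega\in\cN_0$, the form $\mathscr L_\theta\omega$ is $E$-linear in $\theta\in\cG$, because $\omega(\theta)=0$. So $\mathscr L_\theta$ preserves $\cN_0$ for all $\theta\in\cG$.

Now $\cG$ contains all derivations $\theta$ of $E$ over $F$. Hence $\cN_0\subseteq E\otimes_F\Omega_F$, and on this space $\mathscr L_\theta=\theta\otimes1$. Fix a basis of $\Omega_F$. The space $\cN_0$ is spanned by its vectors of minimal support with one coordinate equal to $1$. Such a vector is killed by all these $\theta\otimes1$, so it lies in $\Omega_F$ by Lemma \ref{closed}.

Therefore $\cN=\cN_0+E\Omega_{F_0}$ is spanned by elements of $\Omega_F$, and also by elements of $\Omega_L$. Each $\delta_i$ extends to an element of $\cG$, so the image of $E\Omega_{F_0}$ in the dual of $\cG$ has dimension $\fdim F_0$. Thus $\cN$ has codimension $e-\fdim F_0$ in $E\Omega_L$. Finally $L$, being a field of constants, is algebraically closed in $E$, and Lemma \ref{descent} applies.
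\end{proof}

\begin{proof}[Proof of Theorem B]
A maximal commutative subalgebra of a skew field is a field. Choose a conjugate $K$ of it for which $\rho=\fdim(K\cap F)$ is largest. Let $P_1,\dots,P_m\in K$ be any list starting with $\rho$ functions with independent gradients. It suffices to show that the list has transcendence degree at most $n-\rho$ over $K\cap F$.

Since $R$ is Noetherian, there is a nonzero $G\in\cQ$ whose annihilator contains that of $1$ and is maximal among annihilators of nonzero elements. For $i\le\rho$ it contains $z_i-P_i$, so $G$ commutes with $P_1,\dots,P_\rho$. The list $(GP_jG^{-1})$ satisfies $(*)$; let $F_0$ be the field attached to it. Then $F_0$ contains $P_1,\dots,P_\rho$. It lies in $GKG^{-1}$ by Lemma \ref{commute} and the maximality of $K$. Hence $\fdim F_0=\rho$.

The shorter list $P_1,\dots,P_\rho$ also satisfies $(*)$, with $E=F$. The field attached to it consists of the functions whose gradient is a combination of those of $P_1,\dots,P_\rho$, so it contains $F_0$. By Lemma \ref{commute} for this list, $G$ commutes with $F_0$. Thus $F_0\subseteq K\cap F$, and Proposition \ref{finite}, conjugated by $G^{-1}$, gives the required bound.
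\end{proof}

\section{Operators of order zero and Sato's Grassmannian}
Let $F=\bbc((x))$. Give $x^i\partial^{-j}$ the weight $i+j$. Multiplication in $\mathcal P_0=\bbc[[x]][[\partial^{-1}]]$ respects weights, and $\mathcal P_0$ is the product of its homogeneous components. So for a normalized $P$ of order $0$ and $f\in\bbc[[t]]$, the operator $f(P)=f(x)+O(\partial^{-1})$ is defined. This extends to an embedding of $\bbc((t))$ in $F((\partial^{-1}))$.

The next lemma is a quantitative form of a criterion in \cite[Sect.~4.2]{CHIY}. For powers of KP Lax operators the analogous statement is due to Helminck and van de Leur \cite{HvdL}.

\begin{lem}\label{defect}
A nonzero $Q\in\mathcal P_0$ lies in $\cQ$ if and only if $\dim(\bbl_++\bbl_+\cdot Q)/\bbl_+$ is finite. In that case this dimension is $h(Q)$.
\end{lem}
\begin{proof}
The elements $x^i$ and $x^i\partial^{-1}x^j$ form a homogeneous topological basis of $\mathcal P_0$. So $Q=b+\sum_{j\ge0}\kappa_j\partial^{-1}x^j$ for unique $b,\kappa_j\in\bbc[[x]]$. Modulo $\bbl_+$ we have, for $l\ge0$,
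\[
z^l\cdot Q\equiv\sum_{j\ge0}(-1)^jj!\,\kappa_j^{(l)}(0)\,z^{-1-j}.
\]
Hence the dimension in question is that of the $\bbc$-span of the $\kappa_j$.

For $A\in\bbc[[x]][\partial]$, the part of $AQ$ of negative order is $\sum A(\kappa_j)\partial^{-1}x^j$. So $AQ\in\cD$ if and only if $A$ kills all $\kappa_j$. By the Wronskian construction, a nonzero such $A$ exists exactly when their span is finite dimensional, and its least order is that dimension. Finally, $\ord AQ\le\ord A$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Put $P=UP_aU^{-1}$. For $f\in\bbc[[t]]$, the operator $U$ carries $\bbl_+$ to $W$ and $\bbl_+\cdot f(P)$ to $W\cdot f(P_a)$. By Lemma \ref{defect}, $f\in O_{W,a}$ if and only if $f(P)\in\cQ$. A subfield of $\bbc((t))$ is the field of fractions of its intersection with $\bbc[[t]]$, so
\[
\mathscr K_{W,a}=\cQ\cap\{f(P):f\in\bbc((t))\}.
\]
Let $Q\ne0$ commute with $f(P)$ for a nonconstant $f$. By Lemma \ref{schur}, $Q=g(x)+O(\partial^{-1})$ for some $g$, and by the same lemma $Q-g(P)=0$. This proves maximality.

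Conjugating a normalized $P=x+a\partial^{-1}+\cdots$ by $1+u\partial^{-j}$ changes it by $-ju\partial^{-j-1}+\cdots$. Taking $j=1,2,\dots$ in turn, we find $U$ with $P=UP_aU^{-1}$. If $P\in\cQ$, its centralizer in $\cQ$ is therefore $\mathscr K_{W,a}$ for $W=\bbl_+\cdot U$.

Finally, $z^j\cdot P_a=(j+a(0))z^{j-1}+\cdots$. If $a(0)\notin\bbz$, then $P_a$ acts on $\bbl$ by a bijection $\lambda$ which lowers every degree by exactly one. Put $T_a(\sum c_jz^{-j})=\sum c_j\lambda^j(1)$. This bijection of $\bbl$ preserves degrees, so it permutes $\Gr_+(0)$. It satisfies
\begin{equation}\label{T}
T_a\big(f(z^{-1})v\big)=T_a(v)\cdot f(P_a),\qquad f\in\bbc[[t]],\ v\in\bbl .
\end{equation}
Hence $O_{T_aW,a}=K_W\cap\bbc[[t]]$ and $K_{T_aW,a}=K_W$.
\end{proof}

\section{Krichever correspondence in all orders and ranks}
In this section $K=k(X)$, $R=F\otimes_kK$ and $E=F(X)$, so that $R[\partial]=\cD\otimes_kK$. For any nonconstant $z\in K$, the field $E$ is the localization of $R$ at $F[z]\setminus\{0\}$. The letter $D$ denotes an effective divisor on $X$, pulled back to $X_F$.

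We compare the localizations $\cQ\otimes_kK$ and $E[\partial]$ of $R[\partial]$, in the spirit of Block's classification of simple modules over the Weyl algebra \cite{Bl}.

\subsection{Lattices and the conductor}
The derivation $\delta$ preserves $\cO_{X_F}$. If $v_1,\dots,v_l$ generate a lattice $\cE$ locally, then the $v_i$ and $\partial v_i$ generate $\cE^+$, so $\cE^+$ is a lattice. Since $D$ has local equations in $K$, we have $\cE(\pm D)^+=\cE^+(\pm D)$.

Put $\cE_0=\cE$ and $\cE_{j+1}=\cE_j^+$; such chains appear in \cite{GL,Dr,Mu}. The operator $\partial$ induces $\cO_{X_F}$-linear surjections
\begin{equation}\label{surj}
\cE_j/\cE_{j-1}\longrightarrow\cE_{j+1}/\cE_j .
\end{equation}
So $\deg\cE_{j+1}-\deg\cE_j$ is nonincreasing. Denote its limit by $\ell(\cE)$. Then $c(N)\le\ell(\cE)\le\deg\cE^+-\deg\cE$, whence $c(N)=\min_\cE\ell(\cE)$.

\begin{prop}\label{conductor}
Let $N$ be irreducible. For each lattice $\cE$, the nonzero $R[\partial]$-submodule $M(\cE)=\bigcup_{j,D}H^0(\cE_j(D))$ of $N$ has $\rk_\cD M(\cE)=\ell(\cE)$. Moreover, $c(N)$ is the least value of $\rk_\cD M$ over all nonzero $R[\partial]$-submodules $M\subseteq N$.
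\end{prop}
\begin{proof}
Fix $D$ and put $M_j=H^0(\cE_j(D))$. The maps $H^1(\cE_{j-1}(D))\to H^1(\cE_j(D))$ are surjective, hence bijective for large $j$. So there is $j_0$ such that, for $j\ge j_0$, the space $M_j/M_{j-1}=H^0(\cE_j(D)/\cE_{j-1}(D))$ has dimension $\ell(\cE)$. By \eqref{surj}, $\partial$ maps it bijectively to $M_{j+1}/M_j$.

Lifts of a basis of $M_{j_0}/M_{j_0-1}$ therefore generate a free $\cD$-module of rank $\ell(\cE)$, which has finite $F$-codimension in $\bigcup_jM_j$. Thus $\bigcup_jM_j$ has rank $\ell(\cE)$, and so does the directed union over $D$.

A nonzero submodule $M$ spans $N$ over $E$, so it contains a basis $v_1,\dots,v_r$. For $\cE=\bigoplus\cO_{X_F}v_l$, each $\cE_j$ is generated by sections $\partial^iv_l$. If $D\ne0$, the complement of $D$ in $X_F$ is affine and its coordinate ring lies in $R$. Hence $M(\cE)\subseteq M$, which proves the second assertion.
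\end{proof}

\subsection{The correspondence}
\begin{proof}[Proof of Theorem D (1) and (2)]
As in Sect.~\ref{3.1}, conjugacy classes of irreducible embeddings are the same as isomorphism classes of simple $\cQ\otimes_kK$-modules $V$ with $\dim_\cQ V=q$. By Lemma \ref{torsion}, we must classify those which are torsion free over $R$.

\emph{Construction.} A nonzero $R[\partial]$-submodule of $V$ spans $V$ over $\cQ$, so it has rank $q$ over $\cD$. Hence any two such submodules have nonzero intersection. The same then holds for the nonzero $E[\partial]$-submodules of $E\otimes_RV\supseteq V$.

Take $v\in V\setminus\{0\}$ and $z\in K\setminus k$. The vectors $v,zv,\dots,z^qv$ are dependent over $\cD$, so $E[\partial]v$ is finite dimensional over $E$. It follows that $E\otimes_RV$ has a unique simple submodule $N(V)$, which is finite dimensional. Every nonzero $R[\partial]$-submodule of $N(V)$ meets $V$, so it has rank at least $q$, and $N(V)\cap V$ has rank $q$. By Proposition \ref{conductor}, $c(N(V))=q$.

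\emph{Injectivity.} An isomorphism $V_1\to V_2$ induces one $N(V_1)\to N(V_2)$. Conversely, let $\phi:N(V_1)\to N(V_2)$ be an isomorphism. Clearing denominators shows that the $R[\partial]$-module $M=\{v\in N(V_1)\cap V_1:\phi(v)\in V_2\}$ is nonzero. Since $V_1=\cQ\otimes_\cD M$, the restriction of $\phi$ to $M$ extends uniquely to an isomorphism $V_1\to V_2$. Isomorphisms of either kind are determined by their value on one nonzero vector, so the two constructions are mutually inverse.

For $q=1$ and $V_1=V_2=V$, the automorphisms of $V$ are the right multiplications by nonzero elements of the centralizer of $\iota(K)$. This proves (2).

\emph{Surjectivity.} Let $N$ be irreducible with $c(N)=q$, and choose an $R[\partial]$-submodule $M$ of rank $q$. Its $\cD$-torsion is a submodule of rank $0<q$, hence zero. So $M$ embeds in the $\cQ\otimes_kK$-module $V=\cQ\otimes_\cD M$ of dimension $q$.

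Every nonzero $R[\partial]$-submodule of $V$ meets $M$ in a nonzero submodule, which has rank at least $q$. Thus $V$ is simple. Its $R$-torsion is an $R[\partial]$-submodule meeting $M$ trivially, so it vanishes. Finally, $N=E\otimes_RM$ is a simple submodule of $E\otimes_RV$, so $N=N(V)$.
\end{proof}

\subsection{Heights and leading coefficients}
\begin{proof}[Proof of Theorem D (3) and (4)]
Let $z=f$ be nonconstant and $P=\iota(f)$. By Theorem A, $P$ is not conjugate to a function. We have $E\otimes_R\cQ=F(z)\otimes_{F[z]}\cQ$. The submodule $N_P$ of Proposition \ref{socle} is stable under $K$, so it equals $N$. Hence $r\deg f=\dim_{F(z)}N\le h(P)$.

Choose $\cE$ with $\cE^+/\cE$ of degree $1$, supported at $\gamma$. Since $c(N)=1$, all maps \eqref{surj} are isomorphisms. Replace $\cE$ by $\cE(-D)$ with $D$ large, and then by the last member of its chain without sections. We obtain $H^0(\cE_0)=0$ and a nonzero $G\in H^0(\cE_1)$. Then $\partial^iG$ generates $\cE_{i+1}/\cE_i$ for all $i\ge0$. The module $M(\cE)$ has rank $1$. By the proof of (1), we may identify it with a submodule of $\cQ$, on which $f$ acts by right multiplication by $\iota(f)$.

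Let $D$ be the polar divisor of $f$, and put $b=r\deg f$. The $2b+2$ vectors $\partial^iG$ and $f\cdot\partial^iG$, $0\le i\le b$, lie in $H^0(\cE_{b+1}(D))$. Since $H^0(\cE_0)=0$,
\[
\dim_F H^0(\cE_{b+1}(D))\le\deg\cE_{b+1}(D)-\deg\cE_0=2b+1 .
\]
So $AG\iota(f)=BG$ for some $A,B\in\cD$ of order at most $b$, not both zero. Then $A\ne0$ and $h(G\iota(f)G^{-1})\le r\deg f$. As $G$ does not depend on $f$, this proves (3).

If $f$ is regular at $\gamma$, then $D$ avoids $\gamma$, and induction on $i$ gives
\[
H^0(\cE_i(D))=H^0(\cE_0(D))\oplus\bigoplus_{l<i}F\partial^lG .
\]
For large $i$, every element of this space has smaller order than $\partial^iG$. The space contains $(f-f(\gamma))\cdot\partial^iG=\partial^iG\,\iota(f)-f(\gamma)\,\partial^iG$. Hence $\iota(f)-f(\gamma)$ has negative order.

If $\gamma\in X(k)$, a nonzero $f$ vanishing at $\gamma$ gives an operator of negative order. Otherwise $\gamma$ lies over the generic point of $X$, because $k$ is algebraically closed in $F$. Then every nonzero $f\in K$ is regular and nonzero at $\gamma$.
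\end{proof}

\begin{proof}[Proof of Corollary E]
Fix $p\in X$. Embed $K=\bbc(X)$ in $\bbl$ by expanding in a local parameter at $p$ and setting that parameter equal to $z^{-r}$. Let $A=\cO(X\setminus\{p\})$ and $v_0=1$. Choose $v_1,\dots,v_{r-1}\in\bbl$, algebraically independent over $K$, with $v_i$ of degree $i$ in $z$. Put $W_0=\bigoplus_{i<r}Av_i$.

The degrees in $z$ of the nonzero elements of $W_0$ form a cofinite subset of $\bbn$. Adding the missing monomials gives a plane $W\in\Gr_+(0)$ with $K_W=K_{W_0}$. An element of $A_{W_0}$ lies in $W_0$ and is integral over $A$, so it lies in $A$. Thus $K_W=K$.

Take $a=1/2$. Theorem C gives an embedding $\iota$ of $K$ onto the maximal commutative algebra $\mathscr K_{T_aW,a}$, whose nonzero elements have order $0$. It is not conjugate to $F$, which has infinite transcendence degree. Let $r'$ be its rank, and let $u\in A$ have degree $d>0$ as a function on $X$. By Lemma \ref{defect} and \eqref{T},
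\[
h(\iota(u^{-j}))=\dim(W+u^{-j}W)/W=\dim (u^{-j}W_0/W_0)+O(1)=rdj+O(1).
\]
By Theorem D (3) and \eqref{height}, the left side is $r'dj+O(1)$. Hence $r'=r$.
\end{proof}

\section{Examples}
\subsection{Sharpness of the degree bounds}\label{6.1}
For $a,b\ge1$ let $P=\partial^a$ and $Q=(\partial+1)^b$. The fields between $k(\partial^a)$ and $k(\partial)$ are the $k(\partial^c)$ with $c\mid a$. Since $Q$ has a linear term, $k(P,Q)=k(\partial)$. So the irreducible relation has $\deg_zf=b=h(Q)$ and $\deg_wf=a=h(P)$.

\subsection{Both sides of the alternative}
Let $F=\bbc((x))$ and $P=x+a\partial^{-1}$ with $a\in F\setminus\{0\}$, so that $h(P)=1$. If $GPG^{-1}$ is a function, it equals $x$. The terms of order $\ord G-1$ in $GP=xG$ then give $a=-\ord G$. Thus for $a\notin\bbz$, Theorem A shows that the centralizer of $P$ is $\bbc(P)$.

For $a\in\bbz$ we have $P=\partial^ax\partial^{-a}$. It commutes with $\partial^ae^x\partial^{-a}$, and the two operators are algebraically independent. So the conjugation in Theorem A cannot be omitted.

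\subsection{A moving pole on an elliptic curve}
Let $F$ be the field of meromorphic functions of $x\in\bbc$. Let $X=\bbc/\Lambda$ have coordinate $w$ and Weierstrass functions $\sigma,\zeta,\wp$. For $\alpha\in\bbc\setminus\bbz$ put
\[
\psi=\sigma(w-x)^\alpha\,\sigma(w+\alpha x),\qquad
\partial_x\psi=\alpha\big(\zeta(w+\alpha x)-\zeta(w-x)\big)\psi .
\]
By the addition theorem for $\zeta$, $N=F(X)\psi$ is a differential module of dimension one. Let $\gamma$ and $\gamma'$ be the points $w=x$ and $w=-\alpha x$. The lattice $\cE=\cO(\gamma')\psi$ has $\cE^+=\cE(\gamma)$. No lattice removes the pole at $\gamma$, since $\alpha\notin\bbz$. So $c(N)=1$.

Theorem D gives commuting fractional operators
\[
P=\wp(x)+O(\partial^{-1}),\qquad Q=\wp'(x)+O(\partial^{-1})
\]
of heights $2$ and $3$, with $Q^2=4P^3-g_2P-g_3$. They generate a maximal commutative subfield of $\cQ$ and are not conjugate to functions. The moving branch point of $\psi$ takes the place of the essential singularity of the classical Baker--Akhiezer function.

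\end{document}
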